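\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}
\newtheorem*{clai}{Claim}
\theoremstyle{remark}
\newtheorem{rema}[defi]{Remark}
\newtheoremstyle{maintheorem}{}{}{\itshape}{}{\bfseries}{}{.5em}{#1 \thmnote{#3}.}
\theoremstyle{maintheorem}
\newtheorem*{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Nov}{\widehat{\ZZ G}^{\phi}}
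\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ore}{Ore}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\depth}{depth}
\let\leq\leqslant
\let\geq\geqslant
\let\phi\varphi

\begin{document}

\title{The BNS Invariants and Agrarian Polytopes of Deficiency 1 Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sets occur as Bieri--Neumann--Strebel invariants of groups of deficiency $1$. Apart from the invariant of $\ZZ^2$, they are exactly the sets of marked characters of integral polytopes of positive dimension with marked vertices. This turns a theorem of Henneke--Kielak into an equivalence, with no assumption on the group ring.

The main step is a realisation theorem. Every such marked polytope in $\RR^n$, dilated by any integer above a bound depending only on $n$, is the marked agrarian polytope of a small cancellation group of deficiency $1$. If the small cancellation condition is dropped, no dilation is needed for $n\leq 2$. Dilation is needed for every $n\geq 3$, and for $n\geq 4$ it is needed even for some polytopes containing arbitrarily large balls.
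\end{abstract}

\maketitle

\section{Introduction}

In 2018, Henneke--Kielak~\cite[Theorem~6.7]{HK} showed that the Bieri--Neumann--Strebel (BNS) invariant $\Sigma^1(G)$ of an agrarian group $G$ of deficiency $1$ is described by marking some vertices of its agrarian polytope $P^{D_r}(G)$. Here $G$ is called \emph{agrarian} if $\ZZ G$ embeds in a skew field $D$. Their theorem built on work of Brown~\cite{Bro} and Friedl--Tillmann~\cite{FT} on two-generator one-relator groups, and on work of Kielak~\cite{Kie}, who marked the vertices of the $L^2$-torsion polytope assuming the Atiyah conjecture. Under the same assumption, Fisher--Linton~\cite{FL} recently proved that a deficiency $1$ group with non-empty BNS invariant is an ascending HNN extension of a finitely generated free group. For \{finitely generated free\}-by-$\ZZ$ groups the invariant is now known to be computable~\cite{JKS}.

All of these results start from a group. In this article we start from the polytope, and show that, with one degenerate exception, the existence of a marking is the only restriction on the BNS invariant.

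\subsubsection*{The invariants}
Let $H$ be a free abelian group of finite rank $n\geq1$ and let $H^*=\Hom(H,\RR)$. Given an integral polytope $P$ in $H\otimes\RR$ and a set $M$ of its vertices, let $\Sigma(P,M)$ be the set of non-zero $\phi\in H^*$ whose minimum on $P$ is attained at a single point, this point lying in $M$.

\begin{mainthm}[\ref{theo:classification}]
For $\Sigma\subseteq H^*\smallsetminus\{0\}$, the following are equivalent.
\begin{enumerate}
\item There is a group $G$ of deficiency $1$, with the free part of its abelianisation identified with $H$, such that $\Sigma^1(G)=\Sigma$.
\item Either $\Sigma=\Sigma(P,M)$ for an integral polytope $P$ of positive dimension and a set $M$ of its vertices, or $n=2$ and $\Sigma=H^*\smallsetminus\{0\}$.
\end{enumerate}
\end{mainthm}

The substance of the theorem is that (2) implies (1). The other implication reduces to Kielak's theorem by a short argument with Howie's towers~\cite{How81,How82}. We include that argument to make the classification unconditional, and claim no novelty for it.

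\subsubsection*{The polytopes}
We prescribe the polytope along with the BNS invariant. Put
\[\kappa_n=10n^2(n+1)(26^n+n+1).\]

\begin{mainthm}[\ref{theo:realisation}]
Let $P$ be an integral polytope of positive dimension in $H\otimes\RR$, let $M$ be any set of its vertices, and let $k\geq\kappa_n$ be an integer. There is an agrarian $C'(1/6)$ group $G$ of deficiency $1$ with abelianisation $H$ such that $\Sigma^1(G)=\Sigma(P,M)$, and such that $P^{D_r}(G)=kP$ for every agrarian embedding $\ZZ G\hookrightarrow D$.
\end{mainthm}

The polytope need not be symmetric or of full dimension, and the bound $\kappa_n$ is independent of it. In particular, every non-zero rational polyhedral seminorm is, up to scale, the Thurston norm of a hyperbolic free-by-cyclic group (Corollary~\ref{coro:norm}).

One would like to take $k=1$, allowing $G$ to be any agrarian group of deficiency $1$. This is possible when $n\leq2$, and in every rank when $M$ is empty (Proposition~\ref{prop:exact}). It is impossible in general for every $n\geq3$, and for $n\geq4$ it remains impossible if $P$ is required to contain a large ball (Theorem~\ref{theo:obstruction}). The same theorem shows that $\kappa_n$ cannot be replaced by an integer smaller than $n-2$. We do not determine the optimal bound, nor the exact list of undilated polytopes that occur for $n\geq3$.

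\smallskip
Several ingredients of the construction come from earlier work. Reading invariants off the walk traced by a relator is the method of~\cite{Bro,FT}. Kielak--Kropholler--Wilkes~\cite{KKW} insert commutators into relators to control the lowest terms of a Fox matrix for one character; we need such control for all characters at once. The padding which gives small cancellation is due to Rips~\cite{Rip}. Groups with prescribed BNS invariant, but with no control on the number of relators, were constructed by Bieri--Strebel (see~\cite{Str}). The corresponding realisation problem for $3$-manifolds goes back to Thurston~\cite{Thu}.

\section{Marked polytopes and Fox matrices}

Throughout, $H$ is free abelian of rank $n\geq 1$. It is written additively, except inside group rings. The \emph{deficiency} of a finitely presented group is the maximum, over its finite presentations, of the number of generators minus the number of relators.

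\subsection{Marked polytopes}
An \emph{integral polytope} is the convex hull in $H\otimes\RR$ of a non-empty finite subset of $H$.

\begin{defi}
Let $P$ be an integral polytope. For $\phi\in H^*$ put $\mu_P(\phi)=\min\phi(P)$. The \emph{$\phi$-thickness} of $P$ is $-\mu_P(\phi)-\mu_P(-\phi)$. For a vertex $p$, let $U_p$ be the set of non-zero $\phi$ whose minimum on $P$ is attained only at $p$. A \emph{marked polytope} is a pair $(P,M)$ with $M$ a set of vertices of $P$, and
\[\Sigma(P,M)=\bigcup_{p\in M}U_p.\]
\end{defi}

The sets $U_p$ are open and their union is dense. They are connected unless $n=1$ and $P$ is a point. Outside this case, our marked polytopes are the polytopes with marked vertices of~\cite{HK,Kie}.

\subsection{The agrarian polytope of a presentation}\label{sec:agrarian}
For the rest of this section, let $G=\langle S\mid\mathcal R\rangle$ be a finite presentation with $|\mathcal R|=|S|-1$, and identify the free part of the abelianisation of $G$ with $H$. We write $\bar g\in H$ for the image of $g\in G$, and $\phi(g)$ for $\phi(\bar g)$. The universal covering of the presentation complex has chain complex
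\begin{equation}\label{eq:complex}
\ZZ G^{\mathcal R}\xrightarrow{\ A\ }\ZZ G^S\xrightarrow{(s-1)_{s\in S}}\ZZ G,
\end{equation}
where the Fox matrix $A=(\partial r/\partial s)$ acts on row vectors. Let $A_s$ be the square matrix obtained by deleting the column of $s$.

An agrarian embedding $\ZZ G\hookrightarrow D$ gives a twisted group ring $DH$ and an $H$-graded embedding $\ZZ G\hookrightarrow DH$; see~\cite[Section~2]{HK}. We write $D_r=\Ore(DH)$ for the skew field of fractions. Each $\phi\in H^*$ defines a valuation $v_\phi$ on $D_r$, which sends an element of $DH$ to the minimum of $\phi$ on its support. It can be evaluated on Dieudonn\'e determinants.

Let $\bar s\neq0$. The matrix $A_s$ is invertible over $D_r$ if and only if \eqref{eq:complex} becomes acyclic over $D_r$. Suppose that this holds. Then $A$ is injective, so the presentation is aspherical. The deficiency of $G$ is at most $b_1(G)-b_2(G)=1$, and hence equal to $1$. By additivity of torsion~\cite[Lemma~4.8]{HK}, the continuous function
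\begin{equation}\label{eq:mu}
\mu_G(\phi)=v_\phi(\det A_s)-\min\{0,\phi(s)\}
\end{equation}
does not depend on $s$. The agrarian polytope $P^{D_r}(G)$ is the formal difference of polytopes, taken up to translation, which corresponds to this function. Thus $P^{D_r}(G)=P$ means that $\mu_G=\mu_{P+h}$ for some $h\in H$. It does not depend on the presentation~\cite[Proposition~5.8]{HK}. If $G$ satisfies the Atiyah conjecture and $D$ is the Linnell skew field, it is the $L^2$-torsion polytope.

\begin{defi}
An agrarian group $G$ of deficiency $1$, with the free part of its abelianisation identified with $H$, \emph{realises} $(P,M)$ if $\Sigma^1(G)=\Sigma(P,M)$ and if $P^{D_r}(G)$ is defined and equal to $P$ for some agrarian embedding.
\end{defi}

\subsection{Novikov rings}
A non-zero $\phi\in H^*$ belongs to $\Sigma^1(G)$ if the elements with $\phi(g)\geq0$ span a connected subgraph of the Cayley graph. The \emph{Novikov ring} $\Nov$ consists of the formal sums $\sum\lambda_gg$ with integer coefficients which, for each $c\in\RR$, have finitely many non-zero terms with $\phi(g)\leq c$.

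Sikorav's theorem~\cite{Sik} (see also~\cite{Kie}) says that $\phi\in\Sigma^1(G)$ if and only if $H_1(G;\Nov)=0$. If $\phi(s)\neq0$, then $s-1$ is a unit of $\Nov$, and the theorem reads
\begin{equation}\label{eq:sikorav}
\phi\in\Sigma^1(G)\iff A_s\text{ has a left inverse over }\Nov.
\end{equation}

The following lemma will let us evaluate both \eqref{eq:mu} and \eqref{eq:sikorav}.

\begin{lemm}\label{lemm:diagonal}
Let $\ZZ G\hookrightarrow D$ be an agrarian embedding, let $\phi\neq0$, and let $B=E+N$ be a square matrix over $\ZZ G$ with $E$ diagonal. Suppose that there are real numbers $\alpha_i,\beta_j$ such that $E_{ii}$ is non-zero and supported where $\phi=\alpha_i-\beta_i$, while $N_{ij}$ is supported where $\phi>\alpha_i-\beta_j$. Then:
\begin{enumerate}
\item $B$ is invertible over $D_r$, and $v_\phi(\det B)=\sum_i(\alpha_i-\beta_i)$;
\item $B$ has a left inverse over $\Nov$ if and only if every $E_{ii}$ has a left inverse in $\ZZ G$.
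\end{enumerate}
\end{lemm}

\begin{proof}
(1) We have $v_\phi(B_{ij})\geq\alpha_i-\beta_j$, with equality exactly when $i=j$. Eliminating with the pivot $B_{ll}$ changes $B_{ij}$, for $i,j\neq l$, by $B_{il}B_{ll}^{-1}B_{lj}$. This term has valuation greater than $\alpha_i-\beta_j$. So the condition on valuations persists, and the claim follows by induction.

(2) Suppose that $CE=I$ with $C$ diagonal over $\ZZ G$. We may assume that $C_{ii}$ is supported where $\phi=\beta_i-\alpha_i$. There is then $\varepsilon>0$ such that the $(i,j)$ entry of $(CN)^m$ is supported where $\phi\geq\beta_i-\beta_j+m\varepsilon$. Hence a geometric series inverts $CB=I+CN$ over $\Nov$.

Conversely, let $c$ be the $i$-th row of a left inverse of $B$. Among the non-zero entries $c_j$, choose one minimising the sum of $\alpha_j$ and the least value of $\phi$ on the support of $c_j$. Let $c_j'\in\ZZ G$ be its $\phi$-lowest part. Since $\ZZ G$ has no zero divisors, $(cB)_j$ is non-zero, with lowest part $c_j'E_{jj}$. Therefore $j=i$ and $c_i'E_{ii}=1$.
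\end{proof}

The next statement is part of~\cite[Theorem~6.7]{HK}. We recall its short proof.

\begin{lemm}\label{lemm:walls}
Let $\ZZ G\hookrightarrow D$ be an agrarian embedding and let $\phi\in\Sigma^1(G)$. Then \eqref{eq:complex} is acyclic over $D_r$. If $P^{D_r}(G)$ is a polytope $P$, then $\phi\in U_p$ for some vertex $p$ of $P$.
\end{lemm}

\begin{proof}
Choose $s$ with $\phi(s)\neq0$. Truncating a left inverse of $A_s$ gives a matrix $B$ over $\ZZ G$ such that $BA_s-I$ is supported where $\phi>0$. This remains true for all $\psi$ near $\phi$. By Lemma~\ref{lemm:diagonal}, both $B$ and $A_s$ are invertible over $D_r$, and $v_\psi(\det A_s)=-v_\psi(\det B)$ for such $\psi$.

By the single polytope theorem~\cite[Theorem~3.14]{Kie}, the function $\psi\mapsto v_\psi(\det B)$ equals $\mu_Q$ for a polytope $Q$, and so is concave. By \eqref{eq:mu}, the concave function $\mu_P$ is also convex near $\phi$. It is thus linear there, which means that $\phi$ is minimised at a single vertex.
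\end{proof}

\section{Realising marked polytopes}

The aim of this section is to prove the following.

\begin{theo}\label{theo:realisation}
Let $(P,M)$ be a marked polytope with $\dim P\geq1$, and let $k\geq\kappa_n$ be an integer. There is an agrarian $C'(1/6)$ group $G$ of deficiency $1$ with abelianisation $H$ such that $\Sigma^1(G)=\Sigma(P,M)$, and such that $P^{D_r}(G)=kP$ for every agrarian embedding.
\end{theo}

Each relator will walk inside a dilate of $P$ and one translate of that dilate, making a single excursion to every vertex. Every relator contributes its dilate to the agrarian polytope. To bound $k$ we must therefore reach all the vertices with a number of generators depending only on $n$.

\subsection{Paths in dilated polytopes}
Let $d=\dim P\geq 1$, let $V$ be the linear span of $P-P$, and let $L=H\cap V$. Here $P-P$ is the set of differences of points of $P$. Interiors and volumes are taken in $V$. Given a basis $x_1,\dots,x_d$ of $L$, a \emph{lattice path} is a finite sequence of points of $L$ whose consecutive differences are of the form $\pm x_i$.

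The next lemma is a lattice version of the classical fact that a convex body can be illuminated from boundedly many directions.

\begin{lemm}\label{lemm:paths}
There are a basis $x_1,\dots,x_d$ of $L$ and a map $p\mapsto y_p$ from the vertices of $P$ to $L$, taking at most $26^d$ values, with the following property. For every integer $c\geq10d^2(d+1)$ there is $h_c\in H$ such that $cP+h_c\subset V$ and such that, for every vertex $p$, both $y_p$ and $cp+h_c-y_p$ are joined to $0$ by lattice paths in the interior of $cP+h_c$.
\end{lemm}

\begin{proof}
We use two facts about a convex body $K\subset V$ with centroid $0$: the classical inclusion $-K\subseteq dK$, and the inequality $\vol(K\cap-K)\geq2^{-d}\vol K$ of Milman--Pajor~\cite{MP}.

Choose linearly independent $b_1,\dots,b_d\in L\cap(P-P)$. By the Hermite normal form, $L$ has a basis $x_i=\sum_{j\leq i}t_{ij}b_j$ with $0\leq t_{ij}\leq1$. Let $z$ be the centroid of $P$, and put
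\[m=d^2(d+1),\quad K=m(P-z),\quad K_0=K\cap-K,\quad \Pi=\sum_i[-x_i,x_i].\]
Then $\Pi\subseteq d^2(P-P)\subseteq K$. As $\Pi$ is symmetric, $\Pi\subseteq K_0$.

For a vertex $p$ write $\hat p=m(p-z)\in K$. Choose a maximal set $Q$ of vertices such that the sets $6\hat q+\frac12K_0$, for $q\in Q$, are pairwise disjoint. They lie in $\frac{13}2K$, so comparing volumes gives $|Q|\leq26^d$. For $q\in Q$ choose $y_q\in L\cap(6\hat q+\Pi)$. For any other vertex $p$, maximality gives $q\in Q$ with $6\hat p-6\hat q\in K_0$, and we put $y_p=y_q$. In all cases
\[y_p\in7K\qquad\text{and}\qquad6\hat p-y_p\in2K.\]

Now let $\lambda=c/m\geq10$. Since $cz\in H+V$, we can choose $h_c\in H$ with $\delta=cz+h_c\in\Pi$. Then $cP+h_c=\lambda K+\delta$ contains $(\lambda-1)K$, and
\[cp+h_c-y_p=(\lambda-6)\hat p+\delta+(6\hat p-y_p)\in(\lambda-3)K.\]
Also $y_p\in(\lambda-3)K$. Any $y\in L\cap(\lambda-3)K$ is joined to $0$ by a lattice path in $[0,y]+\Pi$: round down the coordinates along the segment $[0,y]$, changing one coordinate at a time. This path lies in $(\lambda-2)K$, and hence in the interior of $cP+h_c$.
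\end{proof}

\subsection{The presentation}
Extend $x_1,\dots,x_d$ to a basis $x_1,\dots,x_n$ of $H$, and let $Y$ be the set of values of $p\mapsto y_p$. Our generators are
\[S=\{a,b,s_1,\dots,s_n\}\sqcup\{w_y\mid y\in Y\},\]
and we map the free group on $S$ onto $H$ by $\bar a=\bar b=0$, $\bar s_i=x_i$ and $\bar w_y=y$. We abbreviate $w_{y_p}$ to $w_p$. The \emph{walk} of a word is the sequence of images in $H$ of its prefixes.

There will be one relator for each element of $T=S\smallsetminus\{a\}$. Since $|T|\leq26^n+n+1$ and $k\geq\kappa_n$, we can write
\[k=\sum_{t\in T}c_t\qquad\text{with integers }c_t\geq10d^2(d+1).\]
Put $P_t=c_tP+h_{c_t}$, and let $p_t=c_tp+h_{c_t}$ be its vertex corresponding to $p$. Take a word in the $s_i$ whose walk joins $0$ to $p_t-y_p$ in the interior of $P_t$, and append the letter $w_p$. Call the result $u_{t,p}$. Its walk ends at $p_t$ and is interior to $P_t$ until then.

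Let $\epsilon_p=1$ if $p\in M$, and $\epsilon_p=2$ otherwise. The \emph{excursions} are the words
\[
e_{t,p}=\begin{cases}
u_{t,p}\,t\,u_{t,p}^{-1}\,t^{-1}&\text{if }t\neq w_p,\\[2pt]
u_{t,p}\,t\,a^{\epsilon_p}\,t^{-1}\,u_{t,p}^{-1}&\text{if }t=w_p.
\end{cases}
\]

Two further factors will control the abelianisation and the pieces. First, put
\[z_{s_1}=a,\qquad z_b=b,\qquad z_{w_y}=w_yf_y^{-1},\qquad z_{s_i}=1\ \ (i\geq2),\]
where $f_y$ is a word in the $s_i$ whose walk joins $0$ to $y$ in the interior of $P_{w_y}$. Second, enumerate $T=\{t_1,t_2,\dots\}$, take a large integer $\ell$, and put
\[\rho_{t_j}=\prod_{i=j\ell+1}^{(j+1)\ell}a^iba^{-i}b^{-1}.\]
Ordering the vertices of $P$ arbitrarily, we define
\[r_t=\Big(\prod_pe_{t,p}\Big)z_t\,\rho_t\qquad\text{and}\qquad G=\langle S\mid r_t,\ t\in T\rangle.\]

\begin{lemm}\label{lemm:small}
The abelianisation of $G$ is $H$. For large $\ell$, the cyclic reductions of the relators satisfy $C'(1/6)$, and $G$ is torsion-free, hyperbolic and satisfies the Atiyah conjecture. In particular, $G$ is agrarian.
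\end{lemm}

\begin{proof}
After abelianising, $r_{s_1}$ and $r_b$ kill $a$ and $b$, and $r_{w_y}$ then identifies $w_y$ with $f_y$. The remaining relators become trivial. This proves the first claim.

Call the factors $a^iba^{-i}b^{-1}$ \emph{blocks}. Write $r_t=\sigma_t\rho_t$, where $\sigma_t$ does not depend on $\ell$. For large $\ell$ and $t=t_j$, the reduced form of $a^{-(j+1)\ell}b^{-1}\sigma_ta^{j\ell+1}$ is non-empty, and begins and ends with $a^{\pm1}$. So cyclic reduction of $r_t$ leaves its $\ell-2$ middle blocks intact. The rest of the reduced cyclic word has length $O(\ell)$ and contains $O(1)$ letters $b^{\pm1}$.

For $i>0$, the word $ba^{-i}b^{-1}$ occurs at most once in all the middle parts together, and never in their inverses. Hence all but $O(1)$ of the blocks occur exactly once in the reduced cyclic relators and their inverses. Such a block is not contained in a piece. Thus pieces have length $O(\ell)$, whereas the relators have length at least $\ell(\ell-2)$. It also follows that no relator is a proper power.

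For large $\ell$, the group $G$ is therefore a torsion-free $C'(1/6)$ group, and so is hyperbolic. Such groups are cocompactly cubulated~\cite{Wis}, hence virtually compact special~\cite{Ago}, and hence satisfy the Atiyah conjecture~\cite{Sch}. So $\ZZ G$ embeds in the Linnell skew field.
\end{proof}

\subsection{Computing the invariants}

\begin{proof}[Proof of Theorem~\ref{theo:realisation}]
Let $G$ be as in Lemma~\ref{lemm:small}, with any agrarian embedding. Fix a vertex $p$ and a character $\phi\in U_p$, and write $w=w_p$. Since $p_t-y_p$ is interior to $P_t$, we have $\phi(w)<0$. Put
\[\beta_s=\min\{0,\phi(s)\}\quad(s\in S),\qquad\alpha_t=\phi(p_t)+\beta_t\quad(t\in T).\]

\begin{clai}
The matrix $A_w$ satisfies the hypotheses of Lemma~\ref{lemm:diagonal} when each row $t\neq w$ is paired with the column $t$, and the row $w$ with the column $a$. The entries of $E$ are $u_{t,p}$ in the rows $t\neq w$. In the row $w$, the entry is $u_{w,p}w$ if $p\in M$, and $u_{w,p}w(1+a)$ otherwise.
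\end{clai}

Each of the factors $e_{t,q}$, $z_t$ and $\rho_t$ has a closed walk. By construction, every term of the walk of $r_t$ is of the form $\xi$ or $\xi+\bar t$ with $\xi\in P_t$. So $\phi\geq\alpha_t$ along this walk. Moreover, we can take $\xi\neq p_t$, making the inequality strict, except at the terms from the end of $u_{t,p}$ to the start of $u_{t,p}^{-1}$ within $e_{t,p}$. Call these terms the \emph{tip}.

A letter $s^{\pm1}$ of $r_t$ contributes a summand $\pm g$ to $\partial r_t/\partial s$, where the corresponding step of the walk joins $\bar g$ and $\bar g+\bar s$. The smaller of the values of $\phi$ at these two points is $\phi(g)+\beta_s$. Hence $\phi(g)>\alpha_t-\beta_s$ unless the step meets the tip.

Letters $w^{\pm1}$ contribute only to the deleted column. If $t\neq w$, the only other step meeting the tip is the letter $t$ following $u_{t,p}$. It contributes $u_{t,p}$, and
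\[\phi(u_{t,p})=\phi(p_t)=\alpha_t-\beta_t.\]
If $t=w$, the only other such steps are the letters of $a^{\epsilon_p}$. They contribute the stated non-zero element, which is supported where $\phi=\phi(p_w)+\phi(w)=\alpha_w-\beta_a$. This proves the claim.

\smallskip
By Lemma~\ref{lemm:diagonal}(1), $A_w$ is invertible over $D_r$. So the presentation is aspherical, $G$ has deficiency $1$, and \eqref{eq:mu} gives
\[\mu_G(\phi)=\Big(\sum_{t\in T}\phi(p_t)+\phi(w)\Big)-\phi(w)=\sum_{t\in T}\mu_{P_t}(\phi).\]
This holds on the dense set $\bigcup_pU_p$, and hence everywhere. The sum $\sum_tP_t$ is a translate of $kP$, so $P^{D_r}(G)=kP$.

By Lemma~\ref{lemm:walls}, $\Sigma^1(G)\subseteq\bigcup_pU_p$. Let $\phi\in U_p$. If $p\in M$, then all diagonal entries of $E$ are group elements. If $p\notin M$, then one of them has augmentation $2$, and so has no left inverse in $\ZZ G$. By Lemma~\ref{lemm:diagonal}(2) and \eqref{eq:sikorav}, $\phi\in\Sigma^1(G)$ if and only if $p\in M$.
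\end{proof}

\begin{rema}
For a given $P$, the proof allows us to replace $26^n$ in the definition of $\kappa_n$ by the number of vertices of $P$.
\end{rema}

\subsection{Realisation without dilation}
In two situations a single long relator is enough.

\begin{prop}\label{prop:exact}
If $n\leq2$ or $M=\emptyset$, then the marked polytope $(P,M)$ is realised.
\end{prop}

\begin{proof}
If $n=2$ and $M\neq\emptyset$, let $G_0=\langle s_1,s_2\mid s_1s_2s_1^{-1}s_2^{-1}\rangle$. Otherwise let
\[G_0=\langle b,s_1,\dots,s_n\mid s_ibs_i^{-1}b,\ 1\leq i\leq n\rangle\cong\ZZ\rtimes F_n.\]
In both cases $G_0$ is locally indicable. Recall that locally indicable groups satisfy the Atiyah conjecture, and so are agrarian~\cite{JL}.

Let $A^0$ be the Fox matrix of $G_0$. In the first case $A^0_{s_i}=\pm(s_i-1)$. In the second, $A^0_{s_i}$ is triangular after reordering, with one diagonal entry $s_i+b^{-1}$ and $n-1$ diagonal entries $1-b^{-1}$. So $\mu_{G_0}=0$. If $M\neq\emptyset$, then $A^0_{s_i}$ is invertible over the Novikov ring whenever $\phi(s_i)\neq0$.

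Suppose that $P$ is a point. If it is marked, $G_0$ realises it. If it is unmarked and $n\geq2$, again $G_0$ realises it, since every character factors through $F_n$. If it is unmarked and $n=1$, use the locally indicable group $\langle b,s\mid sb^2s^{-1}b^{-3}\rangle$, for which $A_s=s(1+b)-(1+b+b^2)$.

Now suppose that $\dim P\geq1$. Choose $g_p\in G_0$ with $\bar g_p=p$, define $\epsilon_p$ as before, and let
\[G=(G_0*\langle a\rangle)/\langle\!\langle r\rangle\!\rangle,\qquad r=\prod_pg_pa^{\epsilon_p}g_p^{-1}.\]
The vertices are distinct and $H$ is torsion-free, so the cyclic sequence of syllables of $r$ has no proper period. By Howie's theorems on one-relator products of locally indicable groups~\cite{How81,How82}, $G_0$ embeds in $G$ and $G$ is locally indicable. The exponent sum of $a$ in $r$ is non-zero, so the free part of the abelianisation is still $H$.

The matrix $A_{s_i}$ is block triangular, with diagonal blocks $A^0_{s_i}$ and $f=\partial r/\partial a$, and $f$ is the only non-zero entry in its column. The element $f$ has one summand for each vertex $p$. This summand is $g$ if $p\in M$ and $g(1+a)$ otherwise, for some $g$ with $\bar g=p$. Hence $\mu_G(\phi)=v_\phi(f)=\mu_P(\phi)$. Lemmata~\ref{lemm:diagonal} and~\ref{lemm:walls} together with \eqref{eq:sikorav} give $\Sigma^1(G)=\Sigma(P,M)$.
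\end{proof}

\section{Obstructions}

We now show that the dilation in Theorem~\ref{theo:realisation} cannot be omitted. In this section $n\geq2$, and $G$ has a presentation as in Section~\ref{sec:agrarian}.

\subsection{Comparison with the Alexander polynomial}
Let $\bar A$ be the image of $A$ over $\ZZ H$. It annihilates the column $(\bar s-1)_{s\in S}$, whose entries have no common factor as $n\geq 2$. So there is $\Delta\in\ZZ H$ with
\[\det\bar A_s=\pm(\bar s-1)\Delta\qquad\text{for all }s\in S.\]
This is the \emph{Alexander polynomial}. Up to a unit, it depends only on $G$. We write $P(\Delta)$ for the convex hull of its support. The next two lemmata are standard; compare~\cite{FK}.

\begin{lemm}\label{lemm:alexander}
If $n\geq3$, then $\Delta$ has augmentation $0$. If $\phi\in\Sigma^1(G)$, then $\Delta\neq0$ and its $\phi$-lowest part is $\pm h$ for some $h\in H$.
\end{lemm}

\begin{proof}
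At the trivial character of $H$, the matrix $\bar A$ has rank $|S|-n$. So $\det\bar A_s$ vanishes there to order at least $n-1$, and $\Delta$ to order at least $n-2$. If $\phi\in\Sigma^1(G)$, then \eqref{eq:sikorav} shows that $\Delta$ is a unit in the Novikov ring of $H$. Its lowest part is then a unit of $\ZZ H$.
\end{proof}

\begin{lemm}\label{lemm:thickness}
Suppose that $G$ realises $(P,M)$, and let $\phi\colon H\to\ZZ$ be an epimorphism with $\pm\phi\in\Sigma^1(G)$. Then $G\cong F_r\rtimes\ZZ$ with $F_r=\ker(\phi\colon G\to\ZZ)$ free of finite rank $r$. Both $P$ and $P(\Delta)$ have $\phi$-thickness $r-1$, and $r-1\geq n-2$.
\end{lemm}

\begin{proof}
The kernel is finitely generated by~\cite[Theorem~B1]{BNS}. By Lemma~\ref{lemm:walls}, $G$ has a finite $2$-dimensional classifying space of Euler characteristic $0$. In such a group, a finitely generated kernel of an epimorphism to $\ZZ$ is free~\cite{Koc}. Clearly $n\leq r+1$.

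In the mapping torus presentation, with stable letter $t$ and $\phi(t)=1$, we have $A_t=tI-J$ with $J$ invertible over $\ZZ F_r$. The valuation $v_\phi$ is trivial on the skew field generated by $\ZZ F_r$, so $v_\phi(\det J)=0$. Lemma~\ref{lemm:diagonal}, applied to $J^{-1}A_t$ and $\phi$, and then to $A_t$ and $-\phi$, gives $v_\phi(\det A_t)=0$ and $v_{-\phi}(\det A_t)=-r$. By \eqref{eq:mu}, $P$ has thickness $r-1$. The same computation over $\ZZ H$ applies to $P(\Delta)$.
\end{proof}

\begin{lemm}\label{lemm:simplex}
If $G$ realises a simplex $P$ of positive dimension with all vertices marked, then $P(\Delta)$ is a translate of $P$, and $\Delta$ has coefficient $\pm1$ at each vertex.
\end{lemm}

\begin{proof}
By Lemma~\ref{lemm:alexander}, the lowest part of $\Delta$ is a constant monomial $\pm h_p$ on each connected set $U_p$. As $\bigcup_pU_p$ is dense, the $h_p$ are all the vertices of $P(\Delta)$.

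For $p\neq q$, the characters in the closures of both $U_p$ and $U_q$ span the annihilator of $p-q$, and they vanish on $h_p-h_q$. So $h_p-h_q=\lambda_{pq}(p-q)$ for some $\lambda_{pq}$, which is non-negative, as we see by evaluating a character in $U_p$. Summing around the triangles of $P$ shows that all $\lambda_{pq}$ agree. Thus $P(\Delta)$ is a translate of $\lambda P$ for some $\lambda\geq0$. Lemma~\ref{lemm:thickness}, applied to an epimorphism which is injective on the vertices of $P$, gives $\lambda=1$.
\end{proof}

\subsection{Polytopes which are not realised}
Our large examples rest on the following statement. Its proof is a local Lefschetz argument in the style of Grothendieck.

\begin{lemm}\label{lemm:factorial}
Let $n\geq4$, let $m_1,\dots,m_n\geq2$ be pairwise coprime, and put $m=\prod m_i$. Give the variable $X_i$ weight $m/m_i$. If $f\in\CC[X_1,\dots,X_n]$ is the sum of $\sum\pm X_i^{m_i}$ and of terms of weight less than $m$, then $\CC[X_1,\dots,X_n]/(f)$ is a unique factorisation domain.
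\end{lemm}

\begin{proof}
Homogenise $f$ to $\tilde f$ using a variable $X_0$ of weight $1$. Let $R=\CC[X_0,\dots,X_n]/(\tilde f)$, and let $\fm$ be the ideal of the origin. The ring
\[B=R/X_0R=\CC[X_1,\dots,X_n]/(\textstyle\sum\pm X_i^{m_i})\]
is regular away from the origin, and is Cohen--Macaulay of dimension $n-1\geq3$. As the exponents are pairwise coprime, it is factorial by a theorem of Samuel~\cite{Sam}.

It follows that $R$ is regular along $\{X_0=0\}$ away from the origin. Its singular locus is a cone, so has dimension at most $1$. The positively graded hypersurface ring $R$ is therefore a normal domain. Since $R[X_0^{-1}]\cong(\CC[X_1,\dots,X_n]/(f))[X_0^{\pm1}]$, it suffices to show that every homogeneous prime $\fq\subset R$ of height one with $X_0\notin\fq$ is principal. This may be checked after localising at $\fm$, which we now do.

The module $\fq$ is reflexive. Hence $H^0_\fm(\fq)=H^1_\fm(\fq)=0$, and $\depth\fq_\fp+\dim R/\fp\geq3$ for all primes $\fp\neq\fm$. By Grothendieck's finiteness theorem~\cite[Theorem~9.5.2]{BS}, these inequalities imply that $H^2_\fm(\fq)$ is finitely generated.

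The module $\bar\fq=\fq/X_0\fq$ defines a line bundle on the punctured spectrum of $B$, and this bundle is trivial as $B$ is factorial. So $H^2_\fm(\bar\fq)\cong H^2_\fm(B)=0$. Multiplication by $X_0$ is therefore surjective on $H^2_\fm(\fq)$, which then vanishes by Nakayama's lemma. The long exact sequence now gives $H^0_\fm(\bar\fq)=H^1_\fm(\bar\fq)=0$. Thus $\bar\fq$ is the module of sections of the trivial bundle, that is, $\bar\fq\cong B$. By Nakayama's lemma again, $\fq$ is principal.
\end{proof}

\begin{theo}\label{theo:obstruction}
Let $x_1,\dots,x_n$ be a basis of $H$. With all vertices marked, none of the following polytopes is realised:
\begin{enumerate}
\item $[0,kx_1]$, where $0\leq k<n-2$;
\item $\conv(0,x_1,x_2)$, where $n\geq3$;
\item $\conv(0,m_1x_1,\dots,m_nx_n)$, where $n\geq4$ and the $m_i\geq2$ are pairwise coprime.
\end{enumerate}
\end{theo}

Note that the simplices in (3) contain arbitrarily large balls.

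\begin{proof}
(1) Apply Lemma~\ref{lemm:thickness} to an integral character with $\phi(x_1)=1$.

(2) By Lemma~\ref{lemm:simplex}, $\Delta$ would have exactly three terms, each with coefficient $\pm1$. Its augmentation would be odd, contradicting Lemma~\ref{lemm:alexander}.

(3) Suppose that $G$ realises this simplex. If non-negative integers $j_i$ satisfy $\sum j_i/m_i=1$, then coprimality forces $m_i\mid j_i$ for all $i$. So the only lattice points of the facet opposite to $0$ are its vertices. By Lemma~\ref{lemm:simplex}, we may normalise $\Delta$ to be a polynomial as in Lemma~\ref{lemm:factorial}.

Let $(\cO,\fm)$ be the localisation of $\CC H$ at its augmentation ideal, a regular local ring of dimension $n$. By Lemma~\ref{lemm:alexander} we have $\Delta\in\fm$, and by Lemma~\ref{lemm:factorial} the ring $\cO'=\cO/(\Delta)$ is factorial. The complex \eqref{eq:complex} yields exact sequences
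\[0\to Z\to\cO^S\to\cO\to\CC\to0\qquad\text{and}\qquad0\to\cO^{\mathcal R}\xrightarrow{\ \bar A\ }Z\to W\to0,\]
which define $Z$ and $W$. By the first, $Z$ has projective dimension $n-2$ and depth $2$. By the second, $W$ has depth at least $2$.

At a prime $\fp\neq\fm$, some $\bar s-1$ is a unit. So $W_\fp$ is the cokernel of the square matrix $\bar A_s$, whose determinant is a unit multiple of $\Delta$. In particular, $\Delta W$ is supported at $\fm$. It vanishes because $W$ has positive depth, so $W$ is an $\cO'$-module.

The same description shows that $W$ has rank one over $\cO'$, and that $W_\fp$ is maximal Cohen--Macaulay over $\cO'_\fp$ whenever $\Delta\in\fp\neq\fm$. Together with $\depth W\geq2$, this makes $W$ reflexive over $\cO'$. A reflexive module of rank one over a factorial Noetherian domain is free, so $W\cong\cO'$. The second sequence now shows that $Z$ has projective dimension at most $1$ over $\cO$. Hence $n\leq3$, a contradiction.
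\end{proof}

\section{Application to BNS invariants}

\subsection{Removing the agrarian hypothesis}
To pass from groups to polytopes we use the following result.

\begin{theo}[{\cite[Theorem~5.25]{Kie}}]\label{theo:kielak}
Let $G$ be torsion-free of deficiency $1$. If $G$ satisfies the Atiyah conjecture and $b_1^{(2)}(G)=0$, then $\Sigma^1(G)$ is the set of marked characters of an integral polytope with marked vertices.
\end{theo}

Its hypotheses hold whenever the invariant is non-empty. We prove this by Howie's tower method, with coefficients in the group von Neumann algebra. An analogue for local systems of rank one is~\cite[Theorem~2.2]{Ope}, as quoted in~\cite{Iva}. For the properties of the von Neumann dimension, see~\cite[Chapter~6]{Luc}.

\begin{lemm}\label{lemm:tower}
Every group $G$ of deficiency $1$ with $\Sigma^1(G)\neq\emptyset$ satisfies the hypotheses of Theorem~\ref{theo:kielak}. In particular, it is agrarian.
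\end{lemm}

\begin{proof}
The set $\Sigma^1(G)$ is open, so it contains an integral character. Hence $G$ is an ascending HNN extension of a finitely generated group~\cite[Theorem~A and Proposition~4.3]{BNS}. It thus has subgroups of arbitrarily large finite index with boundedly many generators, and so $b_1^{(2)}(G)=0$.

Let $X$ be a finite simplicial $2$-complex with $\pi_1X=G$ and $\chi(X)=0$, and let $\cN$ be the von Neumann algebra of $G$. By the Euler--Poincar\'e formula, $H_2(X;\cN)$ has dimension $0$. It is a finitely generated projective $\cN$-module, so it vanishes.

By~\cite{JL}, it suffices to show that $G$ is locally indicable. Let $\Gamma\leq G$ be finitely generated with finite abelianisation. It is a quotient of a finitely presented group with finite abelianisation. So there are a finite connected simplicial complex $Z$ with $b_1(Z)=0$ and a simplicial map $Z\to X$ whose image on fundamental groups is $\Gamma$.

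Consider the factorisations $Z\to Y\to X$ into simplicial maps in which $Z\to Y$ is onto, $\dim Y\leq2$ and $H_2(Y;\cN)=0$, the coefficients being pulled back from $X$. The image of $Z$ in $X$ gives one, since vanishing of $H_2$ passes to subcomplexes of a $2$-complex. Choose one in which $Y$ has as many vertices as possible.

Suppose that $b_1(Y)>0$. Let $\widehat Y$ be a connected infinite cyclic covering of $Y$, with deck group generated by $\tau$. The sequence
\[H_2(\widehat Y;\cN)\xrightarrow{\tau-1}H_2(\widehat Y;\cN)\to H_2(Y;\cN)=0\]
is exact. So every $2$-cycle of $\widehat Y$ is divisible by all powers of $\tau-1$. Chains of $\widehat Y$ are Laurent polynomials in $\tau$ with coefficients in $C_*(Y;\cN)$, and therefore $H_2(\widehat Y;\cN)=0$.

As $b_1(Z)=0$, the map $Z\to Y$ lifts to $\widehat Y$. The image $Y'$ of the lift gives another factorisation of the kind considered. By maximality, the surjection $Y'\to Y$ is bijective on vertices, and hence an isomorphism. This gives a section of $\widehat Y\to Y$, which is impossible.

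So $b_1(Y)=0$. Writing $\Gamma'\geq\Gamma$ for the image of $\pi_1Y$ in $G$, we obtain
\[1\leq\chi(Y)\leq\dim_{\cN}H_0(Y;\cN)=1/|\Gamma'|,\]
where $1/\infty=0$. Hence $\Gamma$ is trivial.
\end{proof}

\subsection{The classification}

\begin{theo}\label{theo:classification}
For $\Sigma\subseteq H^*\smallsetminus\{0\}$, the following are equivalent.
\begin{enumerate}
\item There is a group $G$ of deficiency $1$, with the free part of its abelianisation identified with $H$, such that $\Sigma^1(G)=\Sigma$.
\item Either $\Sigma=\Sigma(P,M)$ for a marked polytope with $\dim P\geq1$, or $n=2$ and $\Sigma=H^*\smallsetminus\{0\}$.
\end{enumerate}
In the first case of \textup{(2)}, $G$ can be chosen to be a torsion-free $C'(1/6)$ group with abelianisation $H$.
\end{theo}

\begin{proof}
Assume (2). In the first case apply Theorem~\ref{theo:realisation}, and in the second take $G=\ZZ^2$.

Assume (1). If $\Sigma=\emptyset$ or $n=1$, then a suitably marked segment gives (2). Otherwise, Lemma~\ref{lemm:tower} and Theorem~\ref{theo:kielak} give $\Sigma=\Sigma(P,M)$ with $M\neq\emptyset$. It remains to consider the case where $P$ is a point, so that $\Sigma=H^*\smallsetminus\{0\}$.

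By Lemma~\ref{lemm:alexander}, every non-zero character then attains its minimum on $P(\Delta)$ at a single point. Since $n\geq2$, this forces $P(\Delta)$ to be a point. So $\Delta$ has augmentation $\pm1$, and the same lemma gives $n=2$.
\end{proof}

\begin{rema}
The description is specific to deficiency $1$. Groups of larger deficiency have empty BNS invariant~\cite[Theorem~7.2]{BNS}. The group $F_2\times F_2$ has deficiency $0$, and its invariant is the complement of two planes in $\RR^4$, which is not of the form $\Sigma(P,M)$.
\end{rema}

Following Funke--Kielak~\cite{FK}, the \emph{Thurston norm} of a \{finitely generated free\}-by-$\ZZ$ group is the thickness function of its $L^2$-torsion polytope.

\begin{coro}\label{coro:norm}
Let $P=-P$ be an integral polytope of positive dimension, let $M=-M$ be a non-empty set of its vertices, and let $k\geq\kappa_n$ be an integer. There is a hyperbolic \{finitely generated free\}-by-$\ZZ$ group $G$ with abelianisation $H$ whose Thurston norm is $\phi\mapsto2k\max\phi(P)$, and such that an epimorphism $G\to\ZZ$ has finitely generated kernel if and only if it lies in $\Sigma(P,M)$.
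\end{coro}

\begin{proof}
Take the group of Theorem~\ref{theo:realisation}, with its embedding into the Linnell skew field. Its $L^2$-torsion polytope is $kP$. Its BNS invariant $\Sigma(P,M)$ is non-empty, open and symmetric, so $G$ is \{finitely generated free\}-by-$\ZZ$ by Lemma~\ref{lemm:thickness}. The last assertion is~\cite[Theorem~B1]{BNS}.
\end{proof}

\end{document}
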